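\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[hidelinks]{hyperref}

\newcommand{\proofpart}[2]{\par\medskip\noindent\emph{Step #1: #2}\par\nobreak\smallskip}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathcal{Z}}
\renewcommand\Re{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[Invertible non-cyclic functions by compactness]{Invertible non-cyclic functions in the little Bloch space: a proof by compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

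\begin{abstract}
We give a short proof of Limani's theorem that some function $F$ lies in the little Bloch space together with $1/F$, and that the two generate a shift-invariant subspace of index two. The proof needs no estimates of growth, moments or harmonic measure. It uses the boundary theorems of Fatou and Plessner, and normal families.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background on the invertibility problem}
The Bloch space $\B$ consists of the analytic functions $g$ in the unit disc $\D$ for which
\[
 \norm{g}_\B=|g(0)|+\sup_{z\in\D}(1-|z|)|g'(z)|
\]
is finite. The little Bloch space $\B_0$ is the closed subspace on which $(1-|z|)g'(z)\to0$ as $|z|\to1^-$. One calls $F\in\B_0$ \emph{invertible} if $1/F\in\B_0$, and \emph{cyclic} if its polynomial multiples are dense in $\B_0$.

In the Hardy spaces, invertible functions are outer and therefore cyclic. Borichev and Hedenmalm \cite{BH} discovered that invertibility does not imply cyclicity in the Bergman spaces. For $\B$ with its weak-star topology, the question was asked in \cite{AFS}, and Limani and Nicolau \cite{LN} found a counterexample among universal covering maps. Their example lies outside $\B_0$, and the problem in $\B_0$ was solved only recently, by Limani \cite{L}.

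\subsection{The main result}
Write $[F,F^{-1}]$ for the closure in $\B_0$ of the functions $pF+qF^{-1}$, where $p,q$ are polynomials and $F^{-1}=1/F$. The \emph{index} of a closed shift-invariant subspace $\M$ is $\dim\M/z\M$. Our purpose is to give a simpler proof of \cite[Theorem~1.1]{L}.

\begin{thm}[Limani]\label{THM:main}
There is a zero-free analytic function $F$ in $\D$ such that
\begin{enumerate}
 \item[(i)] $F\in\B_0$ and $F^{-1}\in\B_0$,
 \item[(ii)] the index of $[F,F^{-1}]$ equals $2$.
\end{enumerate}
\end{thm}

The whole space $\B_0$ has index one, so $[F,F^{-1}]$ is a proper subspace.

\begin{cor}
Invertibility does not imply cyclicity in $\B_0$.
\end{cor}

The proof in \cite{L} makes $|F|$ almost as large as $\B_0$ permits, on sets of uniformly positive harmonic measure. This requires frequencies in a fixed geometric progression, control of the building blocks at those prescribed scales, and sharp second and fourth moment estimates. We work instead at points where $|F|$ is comparable to $1$. No growth is then needed, and each frequency only has to be large enough in terms of the earlier choices.

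\subsection{Outline of the proof}
We must bound $|p(0)|+|q(0)|$ by a multiple of $\norm{pF+qF^{-1}}_\B$. There are two ingredients.
\begin{enumerate}
 \item[(i)] \emph{A perturbation in $\B$.} Given a polynomial $P$, we add to it a very lacunary series of fixed amplitude $\varepsilon$, and call the sum $f$. By Plessner's theorem, $f$ keeps returning near $0$ on approach to almost every boundary point. At these returns $f$ still oscillates by about $\varepsilon$, while bounded analytic functions $p,q$ are almost constant. So the Bloch norm of $pe^f+qe^{-f}$ controls $p$ and $q$, with a constant that depends on $\varepsilon$ but \emph{not on $P$}. This is Proposition~\ref{PROP:perturb}.
 \item[(ii)] \emph{A compactness lemma.} By Montel's theorem, enough of this control survives when the series is truncated. This is Lemma~\ref{LEM:compact}.
\end{enumerate}
In Section~\ref{SEC:main} we truncate, halve $\varepsilon$, and repeat.

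\medskip
\paragraph{\textbf{Notation.}}
Let $\T=\partial\D$, and let $H^\infty$ be the space of bounded analytic functions in $\D$. We denote by $\Z$ the set of zero-free analytic functions in $\D$, with the metrizable topology of locally uniform convergence. For analytic $p,q$ and $0\le r<1$, put
\[
 M(r;p,q)=\max_{|z|\le r}\bigl(|p(z)|+|q(z)|\bigr).
\]
A formula containing $\pm$ is asserted for both signs.

\subsection{Acknowledgment of earlier ideas}
From \cite{L} we take the form $F=e^f$, the damped terms $z^Nh$ with $|h|$ comparable to $\varepsilon e^{-|\Re f|}$, and the plan of passing a bound inwards from circle to circle. Lemma~\ref{LEM:index} is due to Richter \cite{R} and Borichev \cite{Bo}. A large derivative is the obstruction to cyclicity in \cite{LN}. Biehler \cite[Section~2]{Bi} recovers polynomial factors from the Bloch norm at the scales of a very lacunary series. He does this in $\B$, and turns to growth estimates for $\B_0$. Bounding $H^\infty$ functions through sets that approach almost every boundary point nontangentially goes back to Brown, Shields and Zeller \cite{BSZ}, and the link between nontangential limits and the index was studied by Aleman, Richter and Sundberg \cite{ARS}. No result of these papers is assumed below.

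\section{A sufficient condition}

\subsection{Reduction to a norm estimate}
We include the proof of the following known lemma for completeness.

\begin{lemma}[Borichev--Richter]\label{LEM:index}
Suppose that $F,F^{-1}\in\B_0$, and that for some constant $C$ and all polynomials $p,q$,
\begin{equation}\label{EQ:goal}
 |p(0)|+|q(0)|\le C\norm{pF+qF^{-1}}_\B.
\end{equation}
Then $\M=[F,F^{-1}]$ has index $2$.
\end{lemma}

\begin{proof}
The bound $|g(z)|\le\norm g_\B\log\frac e{1-|z|}$ shows that multiplication by $z$ is a bounded bijection from $\B_0$ onto the closed subspace $\{g\in\B_0:g(0)=0\}$. Hence $z\M$ is closed. By \eqref{EQ:goal}, the map $pF+qF^{-1}\mapsto(p(0),q(0))$ is well defined and extends to a bounded surjection $T:\M\to\mathbb C^2$, which vanishes on $z\M$. Conversely, suppose that $Tg=0$ and $p_nF+q_nF^{-1}\to g$. Then $p_n(0)$ and $q_n(0)$ tend to $0$, so
\[
 g=\lim_n\bigl((p_n-p_n(0))F+(q_n-q_n(0))F^{-1}\bigr)\in z\M.
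\]
Thus $\ker T=z\M$, and $\M/z\M\cong\mathbb C^2$.
\end{proof}

\subsection{Separating functions and compactness}

\begin{defn}
A function $G\in\Z$ is \emph{$K$-separating} if, for all $p,q\in H^\infty$,
\[
 \norm{pG+qG^{-1}}_\B\le1\quad\Longrightarrow\quad |p|+|q|\le K\ \text{ in }\D.
\]
\end{defn}

All functions near such a $G$ inherit a weak form of this property.

\begin{lemma}[Compactness Lemma]\label{LEM:compact}
Let $G$ be $K$-separating, and let $0\le r<1$, $A>K$ and $A'>0$. There are a radius $r'\in(r,1)$ and a neighbourhood $V$ of $G$ in $\Z$ such that
\[
 M(r';p,q)\le A'\quad\Longrightarrow\quad M(r;p,q)\le A
\]
whenever $F\in V$ and $p,q$ are polynomials with $\norm{pF+qF^{-1}}_\B\le1$.
\end{lemma}

\begin{proof}
Otherwise there are $F_n\to G$ in $\Z$, radii $r_n'\to1$ and polynomials $p_n,q_n$ with
\[
 \norm{p_nF_n+q_nF_n^{-1}}_\B\le1,\qquad M(r_n';p_n,q_n)\le A',\qquad M(r;p_n,q_n)>A.
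\]
By Montel's theorem we may assume that $p_n\to p$ and $q_n\to q$ locally uniformly, where $|p|+|q|\le A'$ in $\D$. The unit ball of $\B$ is closed under locally uniform limits, so $\norm{pG+qG^{-1}}_\B\le1$. But $M(r;p,q)\ge A>K$, which contradicts the hypothesis on $G$.
\end{proof}

\section{Constructing separating functions}

\subsection{The perturbation result}
The aim of this section is the following statement. It is essential that the constant does not depend on $P$ or $U$.

\begin{prop}\label{PROP:perturb}
For each $0<\varepsilon\le1$ there is a constant $K(\varepsilon)>0$ with the following property. If $P$ is a polynomial and $U$ is a neighbourhood of $e^P$ in $\Z$, then there are polynomials $f_1,f_2,\ldots$ such that
\begin{enumerate}
 \item[(a)] $\norm{e^{\pm f_j}-e^{\pm P}}_\B<3\varepsilon$ for every $j$,
 \item[(b)] $e^{f_j}$ converges locally uniformly to a $K(\varepsilon)$-separating function $G\in U$.
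\end{enumerate}
\end{prop}

We use two classical theorems. The first is Fatou's: a function in $H^\infty$ has radial limits almost everywhere on $\T$, and is their Poisson integral. For the second, see \cite{Pl} or \cite[Chapter~6]{Po}.

\begin{thm}[Plessner]\label{THM:Plessner}
Let $f$ be analytic in $\D$. For almost every $\zeta\in\T$, either $f$ has a finite nontangential limit at $\zeta$, or else, for every $w\in\mathbb C$, every Stolz angle at $\zeta$ contains a sequence $z_n\to\zeta$ with $f(z_n)\to w$.
\end{thm}

\subsection{The building block}
Property (a) is maintained one term at a time.

\begin{lemma}\label{LEM:block}
Let $0<\varepsilon\le1$, and let $P,f$ be polynomials with $f(0)=P(0)$ and $\norm{e^{\pm f}-e^{\pm P}}_\B<3\varepsilon$. There is a polynomial $h$ such that
\begin{equation}\label{EQ:damping}
 \varepsilon/2\le|h|\,e^{|\Re f|}\le\varepsilon\quad\text{on }\T,
\end{equation}
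and $\lVert e^{\pm(f+z^Nh)}-e^{\pm P}\rVert_\B<3\varepsilon$ for all large integers $N$.
\end{lemma}

\begin{proof}
A trigonometric polynomial uniformly close to $\frac34\varepsilon e^{-|\Re f|}$ on $\T$ satisfies \eqref{EQ:damping}. Multiplying it by a high power of $z$ gives an analytic polynomial $h$ with the same modulus on $\T$. By the maximum principle, $|h|\le1$ and $|he^{\pm f}|\le\varepsilon$ on $\cD$.

The function $\Delta_N=e^{\pm(f+z^Nh)}-e^{\pm P}$ vanishes at $0$, and
\[
 \Delta_N'=\pm e^{\pm z^Nh}\bigl(Nz^{N-1}he^{\pm f}+(f'+z^Nh')e^{\pm f}\bigr)-(e^{\pm P})'.
\]
Since $N(1-|z|)|z|^{N-1}\le1$, we get
\[
 (1-|z|)|\Delta_N'(z)|\le e\varepsilon+C(1-|z|),\qquad z\in\D,
\]
with $C$ independent of $N$. Fix $s\in(0,1)$ with $e\varepsilon+C(1-s)<3\varepsilon$. This takes care of $|z|\ge s$. On $|z|\le s$, the left-hand side converges uniformly, as $N\to\infty$, to $(1-|z|)|(e^{\pm f}-e^{\pm P})'(z)|$, whose maximum is less than $3\varepsilon$.
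\end{proof}

\subsection{Summing the building blocks}

\begin{proof}[Proof of Proposition~\ref{PROP:perturb}]
Fix $\rho_0,\delta\in(0,1)$ such that $e^f\in U$ for every analytic $f$ in $\D$ with $|f-P|\le\delta$ on $|z|\le\rho_0$. For $\zeta\in\T$, put
\[
 \Gamma(\zeta)=\{z\in\D:|z-\zeta|\le2(1-|z|)\}.
\]
This region contains the radius ending at $\zeta$ and the tip of a Stolz angle at $\zeta$.

\proofpart{1}{The series:}
Start with $f_1=P$ and $N_0=1$. Given a polynomial $f_j$ which satisfies (a) and $f_j(0)=P(0)$, let $h_j$ be the polynomial that Lemma~\ref{LEM:block} provides for $f=f_j$. By uniform continuity, choose $\rho_j\in(\rho_{j-1},1)$ so close to $1$ that $\rho_j^{N_{j-1}}\ge1-2^{-j}$ and
\begin{equation}\label{EQ:freeze}
 |f_j(z)-f_j(\zeta)|+|h_j(z)-h_j(\zeta)|\le2^{-j},\qquad \zeta\in\T,\ z\in\Gamma(\zeta),\ |z|\ge\rho_j.
\end{equation}
Then choose $N_j$ so large that $\rho_j^{N_j}\le2^{-j}\delta$ and that
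\[
 f_{j+1}=f_j+z^{N_j}h_j
\]
satisfies (a). Since $|h_j|\le1$ and $\rho_j\uparrow1$, the $f_j$ converge locally uniformly to an analytic function $f$, and
\[
 |f(z)-f_{j+1}(z)|\le\sum_{i>j}\rho_i^{N_i}\le2^{-j}\delta,\qquad |z|\le\rho_{j+1},\ j\ge0.
\]
The case $j=0$ shows that $G=e^f$ belongs to $U$. For $j\ge1$ and $\zeta\in\T$, adding \eqref{EQ:freeze} gives
\begin{equation}\label{EQ:local}
 \bigl|f(z)-f_j(\zeta)-z^{N_j}h_j(\zeta)\bigr|\le2^{1-j},\qquad z\in\Gamma(\zeta),\ \rho_j\le|z|\le\rho_{j+1}.
\end{equation}
It remains to show that $G$ is separating.

\proofpart{2}{Oscillation along almost every radius:}
We claim that for almost every $\zeta\in\T$ there are an infinite set $J$ of indices and complex numbers $a,b$ with
\begin{equation}\label{EQ:ab}
 |a|\le1,\qquad \varepsilon/6\le|b|\le1,
\end{equation}
such that
\begin{equation}\label{EQ:profile}
 \lim_{J\ni j\to\infty}f\bigl(t^{1/N_j}\zeta\bigr)=a+bt,\qquad 0<t<1.
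\end{equation}

Let $\zeta$ satisfy one of the alternatives of Theorem~\ref{THM:Plessner}. In either case there are points $z_n\to\zeta$ in $\Gamma(\zeta)$ such that $f(z_n)$ tends to a finite number $w$, and in the second case we take $w=0$. Applying \eqref{EQ:local} at these points gives $\liminf_j|f_j(\zeta)-w|\le1$. Hence, along some infinite set $J$,
\[
 f_j(\zeta)\to a,\qquad \zeta^{N_j}h_j(\zeta)\to b,
\]
where $|a-w|\le1$ and, by \eqref{EQ:damping}, $\frac\varepsilon2e^{-|a|}\le|b|\le1$.

Fix $0<t<1$. Since $\rho_j^{N_j}\to0$ and $\rho_{j+1}^{N_j}\to1$, we have $\rho_j\le t^{1/N_j}\le\rho_{j+1}$ for large $j$. So \eqref{EQ:local} gives \eqref{EQ:profile}. As $b\ne0$, it follows that $f$ has no radial limit at $\zeta$. We are therefore in the second case, where $w=0$, and \eqref{EQ:ab} follows.

\proofpart{3}{Recovering $p$ and $q$:}
Let $p,q\in H^\infty$, and suppose that $g=pe^f+qe^{-f}$ satisfies $\norm g_\B\le1$. Take a point $\zeta$ as in Step~2 at which the radial limits $p(\zeta)$ and $q(\zeta)$ exist. By \eqref{EQ:profile},
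\[
 \lim_{J\ni j\to\infty}g\bigl(t^{1/N_j}\zeta\bigr)=\varphi(t):=p(\zeta)e^{a+bt}+q(\zeta)e^{-a-bt}.
\]
For $0<s<t<1$, integrating $|g'(z)|\le1/(1-|z|)$ along the radius gives
\[
 |\varphi(t)-\varphi(s)|\le\lim_{N\to\infty}\log\frac{1-s^{1/N}}{1-t^{1/N}}=\log\log\frac1s-\log\log\frac1t.
\]
Thus $|\varphi'(t)|\le1/(t\log\frac1t)$, and both entries of the vector
\[
 \begin{pmatrix}\varphi'(1/4)\\ \varphi'(1/2)\end{pmatrix}
 =\begin{pmatrix}be^{a+b/4}&-be^{-a-b/4}\\ be^{a+b/2}&-be^{-a-b/2}\end{pmatrix}
 \begin{pmatrix}p(\zeta)\\ q(\zeta)\end{pmatrix}
\]
have modulus at most $3$. The matrix has determinant $2b^2\sinh(b/4)$, which does not vanish on the compact set \eqref{EQ:ab}. Its inverse is therefore bounded on that set, and we obtain
\[
 |p(\zeta)|+|q(\zeta)|\le K(\varepsilon),
\]
with a constant depending on $\varepsilon$ alone. This holds for almost every $\zeta\in\T$, so the Poisson representation gives $|p|+|q|\le K(\varepsilon)$ in $\D$.
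\end{proof}

\section{Proof of the main result}\label{SEC:main}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
Since $K(\varepsilon)$ depends only on $\varepsilon$, we may fix the numbers
\[
 \varepsilon_k=2^{-k},\qquad A_k=K(\varepsilon_k)+k,\qquad k\ge1,
\]
before the construction begins.

\proofpart{1}{The induction:}
We choose polynomials $P_k$, open sets $U_k\subset\Z$ containing $e^{P_k}$, and radii $r_k\in[0,1)$. Start with $P_1=0$, $U_1=\Z$ and $r_1=0$.

Given $P_k$, $U_k$ and $r_k$, apply Proposition~\ref{PROP:perturb} to $\varepsilon_k$, $P_k$ and $U_k$. It yields a $K(\varepsilon_k)$-separating function $G=\lim_je^{f_j}$ in $U_k$. Lemma~\ref{LEM:compact} then gives a radius $r_{k+1}$ and an open neighbourhood $U_{k+1}$ of $G$ such that
\begin{equation}\label{EQ:descent}
 M(r_{k+1};p,q)\le A_{k+1}\quad\Longrightarrow\quad M(r_k;p,q)\le A_k
\end{equation}
whenever $F\in U_{k+1}$ and $p,q$ are polynomials with $\norm{pF+qF^{-1}}_\B\le1$. Shrink $U_{k+1}$ so that its closure in $\Z$ lies in $U_k$. Finally, put $P_{k+1}=f_j$, with $j$ so large that $e^{f_j}\in U_{k+1}$. By (a),
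\begin{equation}\label{EQ:cauchy}
 \norm{e^{\pm P_{k+1}}-e^{\pm P_k}}_\B<3\cdot2^{-k}.
\end{equation}

\proofpart{2}{The limit function:}
The entire functions $e^{\pm P_k}$ belong to $\B_0$, and by \eqref{EQ:cauchy} they converge in $\B_0$, hence locally uniformly. The two limits have product $1$, so they are $F$ and $F^{-1}$ for some $F\in\Z$. This proves (i). Since $e^{P_m}\in U_{k+1}$ for all $m>k$, we also have $F\in\overline{U_{k+1}}\subset U_k$ for every $k$.

\proofpart{3}{Descent to the origin:}
Let $p,q$ be polynomials with $\norm{pF+qF^{-1}}_\B\le1$. By Step~2, the implication \eqref{EQ:descent} holds for every $k$. Since $p,q$ are bounded in $\D$ and $A_k\to\infty$, we have $M(r_k;p,q)\le A_k$ for all large $k$. Applying \eqref{EQ:descent} finitely many times gives
\[
 |p(0)|+|q(0)|=M(r_1;p,q)\le A_1.
\]
By homogeneity, \eqref{EQ:goal} holds with $C=A_1$, and Lemma~\ref{LEM:index} proves (ii).
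\end{proof}

\begin{remark}[Symmetry]
The example in \cite{L} also satisfies $F(-z)=F(z)^{-1}$. We did not need this identity, but it is easily arranged. If $f$ is odd in Lemma~\ref{LEM:block}, then $e^{-|\Re f|}$ is invariant under $z\mapsto-z$. Discarding the odd frequencies of the trigonometric polynomial, and multiplying by an even power of $z$, makes $h$ even. If every $N_j$ is chosen odd, then every $P_k$ is odd, and the identity follows.
\end{remark}

\begin{remark}[Rates]
Lemma~\ref{LEM:compact} gives no bound on the radii $r_k$, and so no rate of decay for $(1-|z|)|F'(z)|$. We therefore make no claim about the extension to weighted little Bloch spaces which is sketched in \cite{L}.
\end{remark}

\end{document}
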